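\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\bC}{{\bf C}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bn}{{\bf n}}
\newcommand{\Quot}{{\rm Quot}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\DT}{{\rm DT}}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\centerline{\Large\bf On the Rigidity of Elliptic}
\vskip 2mm
\centerline{\Large\bf Donaldson-Thomas Invariants}
\vskip 10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We prove the conjecture of Benini, Bonelli, Poggi and Tanzini that the rank $r$ elliptic Donaldson-Thomas invariants of $\bC^3$ are constants whenever the torus scales the volume form by an $r$-th root of unity. The result extends to every $r$-torsion point of the elliptic curve, and it contains a vanishing theorem.\\

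{\bf 0 Introduction.} Let $\Quot_n$ be the scheme of length $n$ quotients of ${\cal O}^{\oplus r}$ on $\bC^3$. The torus $\bT=(\bC^*)^3\times(\bC^*)^r$ acts on it, and the fixed points are the $r$-tuples $\pi$ of plane partitions with $n$ boxes in all. The rank $r$ elliptic Donaldson-Thomas invariants are the coefficients of
\begin{equation}
\DT_r(q)=\sum_\pi E_\pi\,q^{|\pi|},
\end{equation}
where $E_\pi$ is a quotient of theta functions built from the virtual tangent space at $\pi$. They are meromorphic functions of $r+3$ equivariant parameters and of the modulus $\tau$.

Let $\kappa$ be the weight of the volume form of $\bC^3$. We call $\DT_r$ {\em rigid} at a given value of $\kappa$ if its coefficients depend neither on the remaining equivariant parameters nor on $\tau$.

Benini, Bonelli, Poggi and Tanzini [{\bf BBPT}] obtained (0.1) as the elliptic genus of a system of D1 and D7 branes, which is free of anomalies when $\kappa^r=1$. They conjectured that $\DT_r$ is rigid at these values, with
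\begin{equation}
\DT_r(q)={\sf M}\big(((-1)^{r+k}q)^{r/g}\big)^g\quad\mbox{if }\ \kappa^{1/2}=e^{\pi ik/r},\ \ g=\gcd(k,r).
\end{equation}
Here ${\sf M}(q)=\prod_{s\ge1}(1-q^s)^{-s}$ is MacMahon's function. In this paper we prove their conjecture for all $r$ and $k$. We also prove the corresponding formula at the $r$-torsion points of $\bC/(\bZ+\tau\bZ)$ which are not real.

The closest earlier work is that of Fasola, Monavari and Ricolfi [{\bf FMR}], who defined (0.1) as a virtual genus of $\Quot_n$ and gave the conjecture its mathematical form. They computed the limit $\tau\to i\infty$ for all $r$, extending Okounkov's proof [{\bf O}] of Nekrasov's formula in rank one. This gives the leading Fourier coefficient in (0.2). They also verified the conjecture for $\kappa=1$, where each $E_\pi$ is a sign. We know of no proof in any other case, not even for $r=2$ and $\kappa=-1$.

The statement resembles the rigidity of elliptic genera of level $N$ [{\bf H}], [{\bf BT}], and we follow the method of Liu [{\bf Liu}] and Liu and Ma [{\bf LM}]. In that method index theory cancels the poles of a fixed point formula at real values of the parameters, and modular transformations move every possible pole to a real one. We also use a feature of the family version [{\bf LM}]: the terms of an expansion in auxiliary parameters are modular, with weight shifted by their degree.

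The new difficulty is that $\Quot_n$ is not compact. Index theory therefore leaves poles, of high order, wherever one of the three coordinate weights is a torsion point. We show by induction on $n$ that only simple poles at the origin can occur. For this we use Okounkov's factorization lemma [{\bf O}] and the admissible series of Kontsevich and Soibelman [{\bf KS}]; see [{\bf Me}] for a similar use of such series. The remaining residues are modular forms of negative weight, so they vanish.

Here is the plan. Section 1 states the rigidity theorem and gives the transformation formulas. Section 2 determines the poles at real values of the parameters. Section 3 proves the theorem, derives a vanishing theorem, and ends with a conjecture.

\section{\normalsize The elliptic partition function}

In Section 1.1 we fix the notation and state the main result, Theorem 1.1. In Section 1.2 we compute how the fixed point contributions transform under translations and under $SL_2(\bZ)$, and how they behave at the cusp.

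\subsection{\normalsize The rigidity theorem}

Write $x=(z_1,z_2,z_3,a_1,\dots,a_r)\in\bC^{3+r}$ and
$$t_\nu=e^{2\pi iz_\nu},\qquad w_j=e^{2\pi ia_j},\qquad \alpha=z_1+z_2+z_3,\qquad \kappa=e^{2\pi i\alpha}.$$
A weight of $\bT$ is an integral linear form $u(x)$, with character $e^{2\pi iu}$. A bar denotes the dual of a character.

A box of $\pi=(\pi_1,\dots,\pi_r)$ is a tuple $\beta=(j;i_1,i_2,i_3)$ with $(i_1,i_2,i_3)\in\pi_j\subset\bZ_{\ge0}^3$. Its weight is $u_\beta=a_j+i_1z_1+i_2z_2+i_3z_3$. Put $Q_\pi=\sum_\beta e^{2\pi iu_\beta}$, $W=\sum_jw_j$, and
\begin{equation}
T_\pi=\overline WQ_\pi-\kappa^{-1}W\overline Q_\pi+\kappa^{-1}(1-t_1)(1-t_2)(1-t_3)Q_\pi\overline Q_\pi .
\end{equation}
We write $T_\pi=\sum_um_\pi(u)e^{2\pi iu}$ with $m_\pi(u)\in\bZ$. We use two known facts.

\medskip
(Q1) [{\bf BR}], [{\bf FMR}]. The scheme $\Quot_n$ has a $\bT$-equivariant perfect obstruction theory, and its fixed locus consists of the reduced points $\pi$ with $|\pi|=n$. At $\pi$ the tautological rank $n$ bundle has character $Q_\pi$, and the virtual tangent space has character $T_\pi$. The support map $\Quot_n\to\Sym^n\bC^3$ is proper.

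\medskip
(Q2) No weight of $T_\pi$ is a multiple of $\alpha$. In particular no weight is zero. For $r=1$ this follows from [{\bf BF}]. For $r>1$, the weights which do not involve the $a_j$ are those of the rank one characters $T_{\pi_j}$.

\medskip
For ${\rm Im}\,\tau>0$ and $p=e^{2\pi i\tau}$, let
$$\theta(v,\tau)=2p^{1/8}\sin(\pi v)\prod_{s\ge1}(1-p^s)(1-p^se^{2\pi iv})(1-p^se^{-2\pi iv}).$$
The contribution of $\pi$ to (0.1) is
\begin{equation}
E_\pi(x,\tau)=\prod_u\theta(u(x),\tau)^{-m_\pi(u)}.
\end{equation}
By (Q2) it restricts to a meromorphic function on every hyperplane on which $\alpha$ is constant.

For $|\pi|=n$ define the linear form
\begin{equation}
S_\pi=r\sum_\beta u_\beta-n\sum_ja_j+\frac{rn}2\,\alpha .
\end{equation}
For $(k,l)\in\bZ^2$ we set, on the hypersurface $\alpha=(k+l\tau)/r$,
\begin{equation}
G^{k,l}_\pi=e^{2\pi ilS_\pi/r}E_\pi,\qquad G^{k,l}_n=\sum_{|\pi|=n}G^{k,l}_\pi .
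\end{equation}
These are meromorphic functions of $(z_1,z_2,a,\tau)$.

\begin{thm} Every $G_n^{k,l}$ is a constant. With $k_0=\gcd(k,l)$ and $g=\gcd(k_0,r)$,
\begin{equation}
\sum_{n\ge0}G_n^{k,l}q^n={\sf M}\big(((-1)^{r+k_0}q)^{r/g}\big)^g .
\end{equation}
\end{thm}

The case $l=0$ is (0.2). Our proof of that case needs all pairs $(k,l)$, because modular transformations permute them.

\subsection{\normalsize Transformation formulas}

We drop the index $\pi$ from $m_\pi$ and $S_\pi$ when no confusion can arise.

\begin{lemma} We have
\begin{equation}
\sum_um(u)=0,\qquad\sum_um(u)\,u=2S,\qquad\sum_um(u)\,u^2=-2\alpha S.
\end{equation}
\end{lemma}

\pf We have $T_\pi=N-\kappa^{-1}\overline N$, where
$$N=\overline WQ_\pi-(1-t_1^{-1})(1-t_2^{-1})Q_\pi\overline Q_\pi .$$
A multiple of $(1-t_1^{-1})(1-t_2^{-1})$ has rank zero, and its weights add up to zero. So $N$ has rank $rn$, and its weights add up to $S-rn\alpha/2$. Each weight $v$ of $N$ contributes $0$, $2v+\alpha$ and $-\alpha(2v+\alpha)$ to the three sums.\qed

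\begin{lemma} (a) The function $G_n^{k,l}$ is symmetric in $z_1,z_2,z_3$, and it is elliptic in $z_1$ and in $z_2$. Translation of an $a_j$ by $1$ or by $\tau$ multiplies it by a root of unity.

(b) Let $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in SL_2(\bZ)$ and $J=C\tau+D$. Then
\begin{equation}
G_n^{k,l}(x/J,\gamma\tau)=G_n^{k',l'}(x,\tau),\qquad (k',l')=(kD+lB,\ kC+lA).
\end{equation}

(c) The function $G_n^{k,l}$ depends only on $k$ and $l$ modulo $2r$.
\end{lemma}

\pf The symmetry is clear from (1.1) and (1.3). For $s\in\bZ$ we have
$$\theta(v+s)=(-1)^s\theta(v),\qquad\theta(v+s\tau)=(-1)^se^{-\pi is^2\tau-2\pi isv}\theta(v).$$
Let $\lambda\in\bZ^{3+r}$ satisfy $\alpha(\lambda)=0$. Then $S(\lambda)$ is an integer, congruent to $-n\sum_ja_j(\lambda)$ modulo $r$. By (1.6) and its polarization,
$$G^{k,l}_\pi(x+\lambda)=e^{2\pi ilS(\lambda)/r}G^{k,l}_\pi(x),\qquad G^{k,l}_\pi(x+\tau\lambda)=e^{-2\pi ikS(\lambda)/r}G^{k,l}_\pi(x).$$
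This proves (a).

The quotient $\theta(v/J,\gamma\tau)/\theta(v,\tau)$ equals $e^{\pi iCv^2/J}$ times a factor independent of $v$. So (1.6) gives
$$E_\pi(x/J,\gamma\tau)=e^{2\pi iC\alpha S/J}E_\pi(x,\tau).$$
The condition $\alpha/J=(k+l\gamma\tau)/r$ means that $\alpha=(k'+l'\tau)/r$. Under this condition $l/(rJ)+C\alpha/J=l'/r$, and (b) follows.

Replacing $k$ by $k+r$ adds $1$ to $z_3$, which multiplies $G_\pi^{k,l}$ by $(-1)^{(r+l)n}$. So $G_n^{k,l}$ has period $2r$ in $k$, and by (b) also in $l$.\qed

For $0<\e\le1$ put
\begin{equation}
\vartheta_\e(X)=\prod_{s\ge0}(1-p^{s+\e}X)(1-p^{s+1-\e}X^{-1}).
\end{equation}
The only factor which does not tend to $1$ as $p\to0$ is the factor $1-X^{-1}$ of $\vartheta_1$.

\begin{lemma} Let $x=x'+\tau\lambda$, where $\lambda\in\bR^{3+r}$, $\alpha(\lambda)=l/r$ and $\alpha(x')=k/r$. For each weight $u$ write $u(\lambda)=f_u+\e_u$ with $f_u\in\bZ$ and $0<\e_u\le1$. Then
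\begin{equation}
\begin{split}
G^{k,l}_\pi(x,\tau)={}&(-1)^{\sum m(u)f_u}\,e^{-2\pi ikS(\lambda)/r}\\
&\times\prod_u\Big[e^{2\pi i(\e_u-\frac12)u(x')}\,p^{\e_u(\e_u-1)/2}\,\vartheta_{\e_u}(e^{2\pi iu(x')})\Big]^{-m(u)}.
\end{split}
\end{equation}
\end{lemma}

\pf For $\eta=f+\e$, the product formula for $\theta$ gives
$$\theta(v+\eta\tau)=c(\tau)(-1)^fe^{-2\pi i\eta v-\pi i\eta^2\tau}\,e^{2\pi i(\e-\frac12)v}p^{\e(\e-1)/2}\vartheta_\e(e^{2\pi iv}),$$
where $c(\tau)=ip^{1/8}\prod_{s\ge1}(1-p^s)$. Insert this in (1.2). By (1.6) the factors $c(\tau)$ cancel, and the factors $e^{-2\pi i\eta v-\pi i\eta^2\tau}$ contribute
$$\exp\Big(-2\pi i\Big(\frac lrS(x')+\frac krS(\lambda)+\frac lr\tau S(\lambda)\Big)\Big).$$
Multiplying by $e^{2\pi ilS(x)/r}$ gives (1.9).\qed

\section{\normalsize Poles on the real locus}

In Section 2.1 we write the functions $G_\pi^{k,l}$ as series of characters and state Theorem 2.1, which describes their poles. In Section 2.2 index theory removes all poles except those caused by noncompactness. In Section 2.3 we control the latter and prove Theorem 2.1.

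Throughout this section $l$ is fixed. We let $\lambda$ be the vector whose only nonzero coordinate is $z_3(\lambda)=l/r$. All characters are evaluated at $x'=x-\tau\lambda$, and $y=e^{2\pi i\tau/r}$.

\subsection{\normalsize The plethystic logarithm}

Let the $r$-th roots of unity $\zeta$ act through $\bT$ by $t_3=\zeta^l$, all other coordinates being $1$. For $1\le e\le r$, let $Q_{\pi,e}$ and $T_{\pi,e}$ be the parts of $Q_\pi$ and $T_\pi$ on which $\zeta$ acts by $\zeta^e$. The weights of $T_{\pi,e}$ are those with $\e_u=e/r$.

Let $n_e$ be the rank of $Q_{\pi,e}$, and put $\bn(\pi)=(n_1,\dots,n_r)$. Define $e'\in\{1,\dots,r\}$ by $e+e'+l\equiv0$ modulo $r$, and put $c_e=r-e-e'$. Set
\begin{equation}
K_\pi=\prod_{e=1}^r\big((-1)^{n_e}\det Q_{\pi,e}\big)^{c_e}\ \prod_u\vartheta_{\e_u}(e^{2\pi iu})^{-m_\pi(u)}.
\end{equation}
This is a power series in $y$ whose coefficients are rational functions of the $t_\nu$ and $w_j$. In (2.1) no condition is imposed on $\kappa$.

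\begin{lemma} There are rational linear forms $\rho_e(x',\tau)$, independent of $\pi$ and $k$, such that for $\alpha(x')=k/r$,
\begin{equation}
G^{k,l}_\pi(x'+\tau\lambda,\tau)=(-1)^{(r+l)n}\,e^{2\pi i\sum_en_e\rho_e(x',\tau)}\,K_\pi .
\end{equation}
\end{lemma}

\pf The last term of (1.1) contributes a multiple of $(1-t_1)(1-t_2)$ to $T_{\pi,e}$. Hence $T_{\pi,e}$ has rank $r(n_e-n_{e'})$, and its weights add up to
$$r(s_e+s_{e'})-(n_e+n_{e'})\sum_ja_j+rn_{e'}\alpha,$$
where $s_e$ is the sum of the weights of $Q_{\pi,e}$. We also have
$$S(\lambda)=l\sum_\beta i_3+\frac{ln}2,\qquad l\sum_\beta i_3\equiv\sum_een_e\pmod r.$$
We now go through the factors of (1.9).

First,
$$\sum_um(u)f_u=2S(\lambda)-\sum_ee(n_e-n_{e'})\equiv(r+l)n+\sum_ec_en_e\pmod2,$$
which gives the signs in (2.1) and (2.2). Second,
$$e^{-2\pi ikS(\lambda)/r}=\exp\Big(-2\pi i\,\alpha(x')\sum_e(e+l/2)n_e\Big).$$
Third, the factors $e^{2\pi i(\e_u-1/2)u}$ contribute $\prod_e(\det Q_{\pi,e})^{c_e}$, times the exponential of an expression which is bilinear in $\bn$ and $x'$. Finally, the exponent of $p$ depends only on the ranks of the $T_{\pi,e}$, so it is linear in $\bn$.\qed

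For a series $f$ without constant term put $\Exp(f)=\exp(\sum_{d\ge1}\psi_df/d)$, where $\psi_d$ raises every variable to its $d$-th power. On functions of $(x',\tau)$, the operation $\psi_d$ is the substitution $(x',\tau)\mapsto(dx',d\tau)$. Define $\Omega_\bn$ by
\begin{equation}
\sum_\pi K_\pi\,{\bf q}^{\bn(\pi)}=\Exp\Big(\sum_{\bn\ne0}\Omega_\bn\,{\bf q}^\bn\Big),\qquad{\bf q}=(q_1,\dots,q_r).
\end{equation}
Each $\Omega_\bn$ is a polynomial with rational coefficients in finitely many of the $\psi_dK_\pi$.

\begin{thm} Let $n=\sum n_e$. For $N$ large enough, the function
\begin{equation}
(1-t_1)\prod_{d=1}^n\big((1-t_2^d)(1-t_3^d)\big)^N\cdot\Omega_\bn
\end{equation}
is holomorphic near every point with $|t_\nu|=|w_j|=1$ and $|y|<1$.
\end{thm}

\subsection{\normalsize Cancellation by index theory}

\begin{lemma} Each coefficient in $y$ of $\sum_{\bn(\pi)=\bn}K_\pi$ becomes a Laurent polynomial after multiplication by $\prod_{\nu=1}^3\prod_{d=1}^n(1-t_\nu^d)$.
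\end{lemma}

\pf Consider the locus in $\Quot_n$ fixed by the above action of the roots of unity. Let $Y$ be its open and closed part on which the isotypic summands of the tautological bundle have ranks $\bn$. By [{\bf GP}], $Y$ inherits a $\bT$-equivariant perfect obstruction theory. Its $\bT$-fixed points are the $\pi$ with $\bn(\pi)=\bn$, and its virtual tangent space at $\pi$ is $T_{\pi,r}$.

By (1.8) and (2.1), a given coefficient of $K_\pi$ has the form $V|_\pi/\Lambda_{-1}(\overline T_{\pi,r})$. Here $V$ is one equivariant $K$-theory class on $Y$. It is built from characters of $\bT$ and from the isotypic summands of the tautological bundle by duals and $\lambda$-operations. The virtual localization formula in $K$-theory [{\bf FG}], [{\bf Qu}] gives
$$\sum_{\bn(\pi)=\bn}\frac{V|_\pi}{\Lambda_{-1}(\overline T_{\pi,r})}=\chi(Y,{\cal O}_Y^{\rm vir}\otimes V).$$
By (Q1), the three coordinate projections define a proper map $Y\to(\Sym^n\bC)^3$. The right side is therefore a combination of characters of finitely generated equivariant modules over the coordinate ring of $(\Sym^n\bC)^3$. This is a polynomial ring on generators of characters $t_\nu^d$, $1\le d\le n$, and the lemma follows.\qed

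\subsection{\normalsize Admissible series and the proof of Theorem 2.1}

Write $t=t_1$ and
$$(Z;t)_\infty=\prod_{s\ge0}(1-Zt^s),\qquad(t)_L=\prod_{s=1}^L(1-t^s),\qquad[L]=\frac{1-t^L}{1-t}.$$
The last expression is used for all $L\in\bZ$.

A power series in finitely many variables $X$ is {\em admissible} if it equals $\Exp(f/(1-t))$, where $f\in\bZ[t^{\pm1/2}][[X]]$ has no constant term. Admissible series form a group under multiplication. This group contains $(X_1;t)_\infty$ and is stable under $X_1\mapsto t^{\pm1/2}X_1$. We need two further results.

\medskip
(A1) [{\bf KS}, Section 6.1, Theorem 9]. If $\sum A_hX^h$ is admissible and $B$ is a symmetric integer matrix, then $\sum(-t^{1/2})^{h\cdot Bh}A_hX^h$ is admissible.

\medskip
(A2) [{\bf O}, Lemma 5.3.4]. Let a torus act on a scheme $U$, and let ${\cal F}_n$ be equivariant coherent sheaves on $\Sym^nU$, with ${\cal F}_0=\bC$. Suppose that, over the pairs of disjoint cycles in $\Sym^nU\times\Sym^{n'}U$, the pullback of ${\cal F}_{n+n'}$ is identified with ${\cal F}_n\boxtimes{\cal F}_{n'}$, in an associative and commutative way. Then
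$$\sum_nq^n\chi({\cal F}_n)=\Exp\Big(\sum_{n\ge1}q^n\chi(U,{\cal G}_n)\Big)$$
for some equivariant $K$-theory classes ${\cal G}_n$ on $U$.

\medskip
Fix $n$. A {\em column} is a triple $\sigma=(j;i_2,i_3)$, with character $x_\sigma=w_jt_2^{i_2}t_3^{i_3}$. We only need the finitely many columns with $i_2,i_3<n$. A tuple $\pi$ supported on them is the same as a height function $h_\sigma\ge0$ which is nonincreasing in $i_2$ and $i_3$. We extend $h$ by zero to the other columns. Let $\sigma_2$, $\sigma_3$ and $\sigma_{23}$ be obtained from $\sigma$ by adding $1$ to $i_2$, to $i_3$, and to both.

We have $Q_\pi=\sum x_\sigma[h_\sigma]$ and $t^{-1}\overline Q_\pi=-\sum x_\sigma^{-1}[-h_\sigma]$. So (1.1) becomes
\begin{equation}
\begin{split}
T_\pi={}&\overline W\sum_\sigma x_\sigma[h_\sigma]+\frac W{t_2t_3}\sum_\sigma x_\sigma^{-1}[-h_\sigma]\\
&+(1-t_2^{-1})(1-t_3^{-1})\sum_{\sigma,\sigma'}\frac{x_\sigma}{x_{\sigma'}}\big([h_\sigma-h_{\sigma'}]-[h_\sigma]-[-h_{\sigma'}]\big).
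\end{split}
\end{equation}
Thus $T_\pi$ is a fixed integral combination of terms $\xi\,[L(h)]$, where $\xi$ is a monomial in $t_2,t_3,w$ and $L$ is an integral linear form.

Consider the part of (2.5) with $\xi=1$. The terms $[h_\sigma]$ and $[-h_{\sigma'}]$ cancel in it, leaving
$$\sum_\sigma\big([h_{\sigma_{23}}-h_\sigma]-[h_{\sigma_2}-h_\sigma]-[h_{\sigma_3}-h_\sigma]\big).$$
Since $-[-L]=t^{-1}+\dots+t^{-L}$ for $L\ge0$, the factors $1-X^{-1}$ of $\vartheta_1$ at these weights contribute to $K_\pi$ the quantity
\begin{equation}
A_h=\prod_\sigma\frac{(t)_{h_\sigma-h_{\sigma_{23}}}}{(t)_{h_\sigma-h_{\sigma_2}}\,(t)_{h_\sigma-h_{\sigma_3}}}.
\end{equation}

\begin{lemma} The series $\sum_hA_h\prod_\sigma X_\sigma^{h_\sigma}$, summed over all height functions, is admissible.
\end{lemma}

\pf Let $Y_h$ be the affine scheme of tuples of monic polynomials $g_{\sigma,2}$, $g_{\sigma,3}$ in one variable, of degrees $h_\sigma-h_{\sigma_2}$ and $h_\sigma-h_{\sigma_3}$, which satisfy
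\begin{equation}
g_{\sigma,2}\,g_{\sigma_2,3}=g_{\sigma,3}\,g_{\sigma_3,2}.
\end{equation}
It is a product of double nested Hilbert schemes of the affine line, in the sense of [{\bf Mo}]. Let $f_\sigma$ be the product of the $g$'s along any increasing path from $\sigma$ to infinity. It has degree $h_\sigma$, and by (2.7) it does not depend on the path.

The number of unknown coefficients minus the number of equations in (2.7) is
$$\sum_\sigma(h_\sigma-h_{\sigma_2}-h_{\sigma_3}+h_{\sigma_{23}})=\sum_jh_{(j;0,0)}.$$
Every $g$ divides one of the $f_{(j;0,0)}$. So these $r$ polynomials define a finite map from $Y_h$ to an affine space whose dimension is the number just found. Hence $Y_h$ is a complete intersection. If the variable is scaled with weight $t$, the character of its coordinate ring is (2.6).

Map $Y_h$ to $\Sym^{|h|}\bC$ by $\prod_\sigma f_\sigma$, where $|h|=\sum h_\sigma$. This map is also finite. Let ${\cal F}_s$ be the sum, over $|h|=s$, of the direct images of ${\cal O}_{Y_h}$. We give the summand $h$ the character $X^h$ of an auxiliary torus which acts trivially on $\bC$.

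When $\prod f_\sigma$ is written as a product of two coprime monic polynomials, every $g$ splits uniquely in the same way, compatibly with (2.7). So the ${\cal F}_s$ satisfy the hypothesis of (A2). The Euler characteristic of an equivariant class on $\bC$ is a Laurent polynomial divided by $1-t$, which proves the lemma.\qed

\begin{lemma} No coefficient in $y$ of $(1-t_1)\Omega_\bn$ has a pole along a hypersurface $t_1=\zeta$, where $\zeta$ is a root of unity.
\end{lemma}

\pf For a new variable $Z$, put
$$P^+_L(Z)=\frac{(Z;t)_\infty}{(Zt^L;t)_\infty},\qquad P^-_L(Z)=\frac{(Zt^{1-L};t)_\infty}{(Zt;t)_\infty}.$$
These are the products of $1-Zv$ and of $1-Z/v$ over the monomials $v$ of $[L]$, counted with their signs. We claim that admissibility is preserved when the coefficient of $X^h$ is multiplied by any one of
\begin{equation}
\big((-1)^{h_\sigma}t^{h_\sigma(h_\sigma-1)/2}\big)^{\pm1},\qquad P^+_{L(h)}(Z)^{\pm1},\qquad P^-_{L(h)}(Z)^{\pm1}.
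\end{equation}

For the first factor this is (A1), followed by $X_\sigma\mapsto t^{\mp1/2}X_\sigma$. For the others it is enough to treat $(Zt^{L(h)};t)_\infty^{\pm1}$. We multiply the whole series by the admissible series $(Z;t)_\infty^{\pm1}$, and then multiply the coefficient of $X^hZ^s$ by $t^{sL(h)}$. The second step is (A1) for the quadratic form $2sL(h)$. This proves the claim.

We may work modulo a fixed power of $y$. By (1.8), (2.1) and (2.5), $K_\pi$ is then obtained from $A_hX^h$ in two steps.
\begin{itemize}
\item[i)] Multiply by finitely many factors (2.8), using a new variable $Z$ for each factor $P^\pm$. The factors of the first kind come from the $(-1)^{n_e}\det Q_{\pi,e}$.
\item[ii)] Substitute $X_\sigma=x_\sigma^{c_e}q_e$, where $e\equiv li_3$ modulo $r$. For each $Z$ substitute a monomial $y^s\xi^{\pm1}$, where $s>0$ or $\xi\ne1$.
\end{itemize}

After step i) the series is admissible, by Lemma 2.3 and the claim. Write it as $\Exp(\sum R_hX^h)$. Each $R_h$ is a rational function whose denominator is a product of factors $1-t^s$ and $1-t^sZ^d$, with $d\ge1$. The Taylor coefficients of $(1-t)R_h$ in the variables $Z$ are Laurent polynomials in $t$. So only the factors $1-t^sZ^d$ remain in the denominator of $(1-t)R_h$.

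Step ii) commutes with $\Exp$. It turns these factors either into series in $y$ with constant term $1$, or into binomials $1-t^s\xi^{\pm d}$ with $\xi\ne1$. Neither kind vanishes identically on $t=\zeta$.\qed

\noindent{\em Proof of Theorem 2.1}: By Lemma 2.2, the denominator of each coefficient of $\Omega_\bn$ divides a fixed power of $\prod_\nu\prod_{d\le n}(1-t_\nu^d)$. By Lemma 2.4, the coefficients of (2.4) are therefore Laurent polynomials for large $N$.

We pass from the coefficients to the function as in [{\bf LM}, Lemma 2.3]. Fix $\delta<1$. By (1.8) and (2.1), the function (2.4) has the form $H/P$. Here $P$ is a Laurent polynomial independent of $y$, and $H$ is holomorphic on the product of the disc $|y|<\delta$ with a neighbourhood of the compact torus. Every Taylor coefficient of $H$ in $y$ is divisible by $P$. So $H$ vanishes along each component of $P=0$ to at least the same order as $P$, and $H/P$ is holomorphic.\qed

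\section{\normalsize Modular forms and rigidity}

In Section 3.1 we prove Theorem 1.1. In Section 3.2 we deduce a vanishing theorem and show that the condition on $\kappa$ is needed. Section 3.3 states a conjecture.

\subsection{\normalsize Proof of Theorem 1.1}

We prove by induction on $n$ that all the $G_n^{k,l}$ are constants. We have $G_0^{k,l}=1$. Fix $n\ge1$, and assume that $G_s^{k,l}$ is a constant for all $s<n$ and all $(k,l)$.

\begin{lemma} The function $G_n^{k,l}$ is independent of $a$. Its poles are at most simple, and they lie on the three divisors $z_\nu\in\bZ+\tau\bZ$.
\end{lemma}

\pf Fix $l$, keep the notation of Section 2, and put
$$\omega_s(x',\tau)=\sum_{n_1+\dots+n_r=s}e^{2\pi i\sum n_e\rho_e(x',\tau)}\,\Omega_\bn .$$
The $\rho_e$ are linear. So (2.2) and (2.3) give, for $\alpha(x')=k/r$,
\begin{equation}
\log\sum_{s\ge0}\big((-1)^{r+l}q\big)^sG_s^{k,l}(x'+\tau\lambda,\tau)=\sum_{s,d\ge1}\frac{q^{sd}}d\,\omega_s(dx',d\tau).
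\end{equation}
By (Q2), every term restricts to this hyperplane.

The map $x'\mapsto dx'$ carries the hyperplane $\alpha(x')=k/r$ to the hyperplane $\alpha(x')=dk/r$. By the induction hypothesis and (3.1), the functions $\omega_1,\dots,\omega_{n-1}$ are therefore constant on each of these hyperplanes. The coefficient of $q^n$ in (3.1) now shows that
$$G_n^{k,l}=\pm\,\omega_n+\mbox{constant}.$$
Theorem 2.1 then gives the following statement, for all $(k,l)$.

\medskip
$(*)$ Near real values of $(z_1,z_2,a)$, the poles of $G_n^{k,l}$ lie on $z_1\in\bZ$, $z_2\in\bQ$ or $z_1+z_2\in\bQ$, and those on $z_1\in\bZ$ are simple.

\medskip
By (1.2) and (Q2), any polar divisor of $G_n^{k,l}$ has the form
$$\ell(z_1,z_2,a)=b+b'\tau,$$
where $\ell$ is a primitive integral linear form and $b,b'\in\bQ$. The transformation (1.7) preserves $\ell$ and the order of the pole, and it acts on $(b,b')$ through $SL_2(\bZ)$. We can choose $\gamma$ so that $b'$ becomes zero. The divisor then meets the real locus, and $(*)$ applies to some $G_n^{k',l'}$.

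It follows that $\pm\ell$ is one of $z_1$, $z_2$, $z_1+z_2$. If $\ell=\pm z_1$, it also follows that $(b,b')\in\bZ^2$ and that the pole is simple. The symmetry in $z_1,z_2,z_3$ gives the same conclusion for $z_2$ and $z_3$.

In particular $G_n^{k,l}$ is entire in $a$ for generic $z$. It is bounded in $a$ by Lemma 1.2(a), so it is independent of $a$.\qed

In the region $0<|z_1|\ll|z_2|\ll1$ we can now expand
\begin{equation}
G_n^{k,l}=\sum_{s\ge-1}\ \sum_{s'}C^{k,l}_{s,s'}(\tau)\,z_1^sz_2^{s'}.
\end{equation}

\begin{lemma} The coefficient $C^{k,l}_{s,s'}$ is a modular form of weight $s+s'$ for $\Gamma(2r)$, holomorphic at all cusps.
\end{lemma}

\pf By (1.7) we have
$$C^{k,l}_{s,s'}(\gamma\tau)=J^{s+s'}C^{k',l'}_{s,s'}(\tau).$$
Together with Lemma 1.2(c), this gives the transformation law. It also shows that we need only bound every $C^{k,l}_{s,s'}$ as ${\rm Im}\,\tau\to\infty$. By Cauchy's formula it is enough to bound $G_n^{k,l}$ on fixed circles $|z_1|=\delta_1$, $|z_2|=\delta_2$, with $\delta_1\ll\delta_2\ll1$.

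By Lemma 3.1 we are free to choose $a$. We take $a_j=a_j'+j\tau/r$, where the $a_j'$ are real and have irrational differences. We apply Lemma 1.3 with
$$\lambda=\Big(0,0,\frac lr;\ \frac1r,\frac2r,\dots,\frac rr\Big).$$
The power of $p$ in (1.9) is $-\frac12\sum m(u)\e_u(\e_u-1)$. We claim that it is zero.

The number $\e_u$ does not change when a multiple of $z_1$ or $z_2$ is added to $u$. So the last term of (1.1) contributes nothing. The first two terms attach to a box $\beta$ the weights $u_\beta-a_j$, with sign $+$, and the weights $a_j-u_\beta-\alpha$, with sign $-$. As $j$ runs from $1$ to $r$, the number $\e_u$ takes each of the values $1/r,2/r,\dots,1$ exactly once in both lists. This proves the claim.

By (Q2) and our choices, no $u(x')$ is an integer on the two circles. Hence the other factors of (1.9) stay bounded as $p\to0$. Every $G_\pi^{k,l}$ is therefore bounded.\qed

We now complete the induction. Let $R(z_2)$ be the residue of $G_n^{k,l}$ along $z_1=0$. It is an elliptic function of $z_2$. By Lemma 3.1, its only possible pole outside the lattice is a simple one at $z_2\equiv\alpha$.

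The Laurent coefficients of $R$ at $0$ are the $C^{k,l}_{-1,s'}$. For $s'\le0$ they have negative weight, so they vanish by Lemma 3.2. Thus $R$ is holomorphic at $0$ and $R(0)=0$. An elliptic function with at most one simple pole is constant, so $R=0$.

By symmetry $G_n^{k,l}$ has no poles at all. Being elliptic, it equals $C^{k,l}_{0,0}(\tau)$. This is a modular form of weight zero, hence a constant. The induction is complete.

\medskip
It remains to compute the constants. By (1.7) we may assume that $l=0$ and $k=k_0$. We may then let $p\to0$ with $x$ real. Write $\langle X\rangle=X^{1/2}-X^{-1/2}$. The main theorem of [{\bf FMR}] states that
$$\lim_{p\to0}\DT_r((-1)^rq)=\Exp(F),$$
where
$$F=\frac{\langle\kappa^r\rangle}{\langle\kappa\rangle\langle\kappa^{r/2}q\rangle\langle\kappa^{r/2}q^{-1}\rangle}\cdot\frac{\langle t_1t_2\rangle\langle t_1t_3\rangle\langle t_2t_3\rangle}{\langle t_1\rangle\langle t_2\rangle\langle t_3\rangle}.$$

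Let $\alpha\to k/r$, with $z_1,z_2$ generic. If $r/g$ does not divide $d$, then $\psi_dF\to0$. If it does, then $\kappa^{d/2}$ tends to a sign $\eta$ with $\eta^r=(-1)^{kd}$, and
$$\psi_dF\to\frac{r\eta^{r-1}}{2\eta^r-q^d-q^{-d}}\cdot(-\eta)^3=\frac{r\,((-1)^kq)^d}{\big(1-((-1)^kq)^d\big)^2}.$$
Since $\log{\sf M}(X)=\sum_{s\ge1}s^{-1}X^s(1-X^s)^{-2}$, we get
$$\Exp(F)\to{\sf M}\big(((-1)^kq)^{r/g}\big)^g.$$
Replacing $q$ by $(-1)^rq$ gives (1.5).\qed

\subsection{\normalsize A vanishing theorem}

Let $\kappa$ be a root of unity of order $d$, where $d$ divides $r$. Then $d=r/g$, and Theorem 1.1 gives the following.

\begin{cor} The sum $\sum_{|\pi|=n}E_\pi$ vanishes identically unless $d$ divides $n$. If $\kappa$ is a primitive $r$-th root of unity and $n=rs$, then the sum is, up to sign, the number of plane partitions of size $s$.
\end{cor}

For $r\ge2$ and real $\alpha$, rigidity holds only when $\kappa^r=1$. Indeed, the coefficient of $q$ in (0.1) is a nonzero function of $z$ and $\tau$ times
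$$\sum_j\prod_{j'\ne j}\frac{\theta(a_j-a_{j'}+\alpha)}{\theta(a_j-a_{j'})}.$$
The residue of this sum along $a_1=a_2+\tau$ is a nonzero multiple of $\theta(\alpha)(\kappa^{1-r}-\kappa)$, which does not vanish if $\kappa^r\ne1$.

\subsection{\normalsize A conjecture}

Let a finite cyclic group $\Gamma$ act on $\bC^3$ by $(\zeta,\zeta^{-1},1)$, and trivially on the framing. Replace $T_\pi$ in (1.2) by its $\Gamma$-invariant part, and count the boxes of $\pi$ separately for each character of $\Gamma$. This defines the elliptic partition function of the orbifold $[\bC^3/\Gamma]$.

\medskip
{\bf Conjecture:} {\em This partition function is rigid when $\kappa^r=1$.}

\medskip
Theorem 1.1 is the case of the trivial group. We have not proved any other case.

\end{document}
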